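\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{noname}[theorem]{}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}
\title[Primitively Generated Braided Bialgebras]{A Short Proof of the Structure Theorem for Primitively Generated Braided Bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a braided bialgebra generated by its space $P$ of primitive elements. Ardizzoni proved that $A$ is the universal enveloping algebra of $P$, provided that the defining ideal of the Nichols algebra of $P$ is generated by primitive elements of the tensor algebra. We prove this by a single induction on the degree of a relation: its top component is killed by the quantum symmetrizer, and can therefore be traded for terms of lower degree. The same argument gives the characterization of braided Lie algebras by the Poincar\'e-Birkhoff-Witt property and the application to quadratic algebras.
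\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $K$. Connected braided bialgebras enter the theory of ordinary Hopf algebras through the lifting method of N. Andruskiewitsch and H.-J. Schneider \cite{AS}. This method attaches one of them to each pointed Hopf algebra and asks for a presentation of it. When the primitive elements are known to generate, what remains is to find the relations among them.

So let $A$ be a braided bialgebra generated by its space $P$ of primitive elements, with induced braiding $c_P$, and let $\varphi:T(P,c_P)\to A$ be the natural projection from the braided tensor algebra. Some relations are evident. Write $E(P,c_P)$ for the span of the homogeneous primitive elements of $T(P,c_P)$ of degree at least two. For $z$ in this space, $b_P(z):=\varphi(z)$ is primitive, so that $z-b_P(z)$ is an element of $T(P,c_P)$ killed by $\varphi$. Thus $A$ is a quotient of the universal enveloping algebra
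\[
U(P,c_P,b_P):=\frac{T(P,c_P)}{\big((\Id-b_P)[E(P,c_P)]\big)}.
\]
Let $\mathcal S$ be the class of braided vector spaces $(V,c)$ whose Nichols algebra is $T(V,c)/(E(V,c))$. The main theorem of A. Ardizzoni's paper \cite[Theorem 6.5]{Ar} says that, for $(P,c_P)\in\mathcal S$, the evident relations suffice, that is, $A\simeq U(P,c_P,b_P)$. Its companion \cite[Theorem 6.3]{Ar} starts from an abstract bracket $b$ on some $(V,c)\in\mathcal S$. It says that $V$ embeds in $U(V,c,b)$ if and only if this algebra has the Poincar\'e-Birkhoff-Witt (PBW) property, if and only if $V$ identifies with its space of primitive elements.

The purpose of this note is to give a direct proof of both theorems, with no restriction on the field, the dimension or the braiding. We first recall how these and related results have been obtained.

\begin{itemize}
\item In \cite{Ar}, one makes $U=U(V,c,b)$ into a braided bialgebra, and then does the same for the graded space $\gr'(U)$ of its standard filtration. The Heyneman-Radford theorem \cite[Lemma 5.3.3]{Mo} identifies $\gr'(U)$ with the Nichols algebra. From this one computes the primitive elements of $U$, and a second application of the Heyneman-Radford theorem shows that $U\to A$ is injective. The quadratic case is treated along the same lines in \cite{ArSt}. Involutive braidings in characteristic zero had been settled by V. K. Kharchenko \cite[Theorem 6.1]{Kh}.

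\item In \cite[Theorem 6.9]{ArMM}, the hypothesis on $P$ is removed by replacing $U$ with the direct limit of a tower of braided bialgebras, which agrees with $U$ on the class $\mathcal S$. The proof again computes the primitive elements of the enveloping algebra and applies the Heyneman-Radford theorem. C. Westerland \cite{We} gives a version based on braided operads, for finitely braided Hopf algebras in characteristic zero.

\item The work closest to ours is \cite[Section 3]{ArPBW}. There the standard and the coradical filtration are compared through their associated graded bialgebras, and the Nichols algebra is embedded in the second of these; see also \cite[Section 3]{Kh}. Formula \eqref{eq:top} below is an elementwise form of that embedding.
\end{itemize}

\medskip\noindent
\textbf{Methodology.} We compute $\ker\varphi$ inside the tensor algebra. Let $\Gamma$ be the quantum symmetrizer, whose kernel is the defining ideal of the Nichols algebra, and let $D_n:A\to A^{\otimes n}$ be the reduced iterated comultiplication. If a tensor $x$ has top component $x_n$, of degree $n$, then
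\[
D_n\varphi(x)=\Gamma(x_n)\qquad\text{in }P^{\otimes n}\subseteq A^{\otimes n}.
\]
Hence the top component of any relation lies in $\ker\Gamma$, which by hypothesis is generated by $E(P,c_P)$. Substituting $b_P(z)$ for each generator $z$ yields a relation of smaller degree. After finitely many steps the degree is at most one, and such a relation is zero.

This is the whole proof of the main result, Theorem \ref{teo:main}. It needs no comultiplication on $U$, no associated graded bialgebra, no PBW theorem and no Heyneman-Radford theorem. In Section \ref{sec:Lie} the same reduction gives the companion result, Theorem \ref{teo:Lie}, and in Section \ref{sec:quadratic} it gives the application to quadratic algebras.

The ingredients are not new. That the symmetrizer is a component of the iterated comultiplication is well known (see \cite{Sc} or the notes \cite{Le}). Reduced comultiplications are a familiar tool in the cocommutative theory (see e.g. \cite{Ca}), and lowering the degree is the usual leading-term argument. Our contribution is the observation that nothing else is required.

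\medskip\noindent
\textbf{Strongness degree.} The hypothesis occurs in \cite{Ar} in two equivalent forms: membership in $\mathcal S$, and strongness degree (or combinatorial rank) at most one. To cover both without relying on that paper, we prove the equivalence in Proposition \ref{pro:sdeg}. This translation uses the standard least-degree argument, which is the graded case of the Heyneman-Radford theorem, and we write it out.

\section{Preliminaries}

In this section we fix the terminology. Vector spaces and tensor products are over $K$, and $(X)$ denotes the two-sided ideal generated by $X$.

\begin{definition}
A \textbf{braided vector space} is a vector space $V$ with a linear map $c:V\otimes V\to V\otimes V$ such that $c_1c_2c_1=c_2c_1c_2$, where $c_1=c\otimes V$ and $c_2=V\otimes c$. We do not assume that $c$ is invertible. A \textbf{braided algebra} is a unital algebra $A$, with multiplication $m$, which is a braided vector space and satisfies
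\begin{equation}\label{eq:alg}
\begin{gathered}
c(m\otimes A)=(A\otimes m)c_1c_2,\qquad c(A\otimes m)=(m\otimes A)c_2c_1,\\
c(1\otimes a)=a\otimes1,\qquad c(a\otimes1)=1\otimes a\qquad(a\in A).
\end{gathered}
\end{equation}
Then $(m\otimes m)(A\otimes c\otimes A)$ makes $A\otimes A$ into an algebra $A\otimes_cA$. A \textbf{braided bialgebra} \cite[Definition 5.1]{Ta} is a braided algebra $A$ with a coalgebra structure such that $\Delta:A\to A\otimes_cA$ and $\varepsilon:A\to K$ are algebra maps and
\begin{equation}\label{eq:coalg}
\begin{gathered}
(A\otimes\Delta)c=c_1c_2(\Delta\otimes A),\qquad(\Delta\otimes A)c=c_2c_1(A\otimes\Delta),\\
(A\otimes\varepsilon)c=\varepsilon\otimes A,\qquad(\varepsilon\otimes A)c=A\otimes\varepsilon.
\end{gathered}
\end{equation}
Morphisms preserve all the structure maps. The space $P(A)$ of \textbf{primitive elements} is the kernel of $\delta:a\mapsto\Delta(a)-a\otimes1-1\otimes a$; it is killed by $\varepsilon$. If $P(A)$ generates the algebra $A$, then $A$ is called \textbf{primitively generated}.
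\end{definition}

\begin{noname}
Let $(V,c)$ be a braided vector space. The tensor algebra is a graded braided bialgebra $T=T(V,c)$, whose braiding $c_T$ extends $c$ according to \eqref{eq:alg} and in which the elements of $V$ are primitive. The quantum shuffle algebra $T^c=T^c(V,c)$ is a graded braided bialgebra on the same graded space, whose comultiplication is deconcatenation. The \textbf{quantum symmetrizer} is the morphism of graded braided bialgebras $\Gamma:T\to T^c$ which is the identity on $V$, and the \textbf{Nichols algebra} is $\mathcal B(V,c)=T/\ker\Gamma$. For these standard constructions see \cite{Sc,AS}. We put
\[
T_{(n)}:=\bigoplus_{0\le i\le n}V^{\otimes i},\qquad E(V,c):=\bigoplus_{n\ge2}E_n(V,c),
\]
where $E_n(V,c):=P(T)\cap V^{\otimes n}$ for $n\geq2$. Since $\Gamma$ is graded and $P(T^c)=V$, one always has $(E(V,c))\subseteq\ker\Gamma$.
\end{noname}

\begin{definition}[\cite{Ar}]
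The class $\mathcal S$ consists of those $(V,c)$ for which $\ker\Gamma=(E(V,c))$. For any $(V,c)$ and any linear map $b:E(V,c)\to V$, the \textbf{universal enveloping algebra} is the algebra
\[
U(V,c,b):=T(V,c)\big/\big((\Id-b)[E(V,c)]\big).
\]
We write $\pi_U$ for the projection onto it and $i_U$ for the restriction of $\pi_U$ to $V$.
\end{definition}

The following standard fact is needed in order to state the main theorem.

\begin{lemma}\label{lem:P}
Let $A$ be a braided bialgebra and let $P=P(A)$. Then
\[
c(P\otimes A)\subseteq A\otimes P\qquad\text{and}\qquad c(A\otimes P)\subseteq P\otimes A,
\]
so that $c$ restricts to a braiding $c_P$ of $P$. The algebra map $\varphi_A:T(P,c_P)\to A$ extending the inclusion of $P$ is a morphism of braided bialgebras.
\end{lemma}

\begin{proof}
By the second line of \eqref{eq:alg}, the first line of \eqref{eq:coalg} remains true with $\delta$ in place of $\Delta$. This gives the two inclusions. By \eqref{eq:alg}, the braiding of two products is determined by the braidings of their factors, so $\varphi_A$ commutes with the braidings. Hence $(\varphi_A\otimes\varphi_A)\Delta$ is an algebra map into $A\otimes_cA$. It agrees with $\Delta\varphi_A$ on $P$, and thus everywhere. Likewise $\varepsilon\varphi_A=\varepsilon$.
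\end{proof}

\begin{definition}\label{def:inf}
Since $\varphi_A$ preserves primitive elements, it restricts to a map $b_P:E(P,c_P)\to P$. The triple $(P,c_P,b_P)$ is the \textbf{infinitesimal braided Lie algebra} of $A$.
\end{definition}

\section{Primitively generated braided bialgebras}\label{sec:main}

In this section we prove the main theorem. One lemma detects the top component of a tensor, and another removes it.

\begin{definition}
Let $A$ be a braided bialgebra. Put $D_1(a):=a-\varepsilon(a)1$ and, for $n\ge2$, let $D_n:A\to A^{\otimes n}$ be the iterated comultiplication $A\to A^{\otimes n}$ followed by $D_1^{\otimes n}$.
\end{definition}

Every morphism $f$ of braided bialgebras satisfies $D_nf=f^{\otimes n}D_n$. Since $D_1(1)=0$, the map $D_n$ kills primitive elements when $n\ge2$.

\begin{lemma}\label{lem:top}
Let $\varphi:T(V,c)\to A$ be a morphism of braided bialgebras. Let $n\ge1$ and let $x\in T_{(n)}$ have component $x_n$ in degree $n$. Then
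\begin{equation}\label{eq:top}
D_n\varphi(x)=(\varphi|_V)^{\otimes n}\,\Gamma(x_n).
\end{equation}
In particular, if $\varphi|_V$ is injective, then $D_n\varphi(x)=0$ if and only if $\Gamma(x_n)=0$.
\end{lemma}

\begin{proof}
On $T$, the map $D_n$ preserves the total degree, and its values are sums of tensors with $n$ factors of positive degree. Hence $D_n(x)=D_n(x_n)$, and this element lies in $V^{\otimes n}\subseteq T^{\otimes n}$. On $T^c$, the map $D_n$ cuts a word of length $n$ into its letters, so it is the identity of $V^{\otimes n}$. As $\Gamma|_V=\Id_V$, we get
\[
\Gamma(x_n)=D_n\Gamma(x_n)=\Gamma^{\otimes n}D_n(x_n)=D_n(x).
\]
Now apply $\varphi^{\otimes n}$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $L\subseteq E(V,c)$ be a graded subspace, let $b:L\to V$ be a linear map and set $J:=((\Id-b)[L])$. Then $(L)\cap V^{\otimes n}\subseteq J+T_{(n-1)}$ for every $n$.
\end{lemma}

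\begin{proof}
An element of $(L)\cap V^{\otimes n}$ is a sum of products $uzw$ of degree $n$, with $u,w\in T$ and $z\in L$ homogeneous. Modulo $J$ we have $uzw\equiv u\,b(z)\,w$, and the latter lies in $T_{(n-1)}$ because $z$ has degree at least two.
\end{proof}

\begin{proposition}\label{pro:key}
Let $L$, $b$ and $J$ be as in Lemma \ref{lem:lower}, and assume that $\ker\Gamma=(L)$. Let $\varphi:T(V,c)\to A$ be a morphism of braided bialgebras which is injective on $V$ and zero on $J$. Then
\[
\varphi^{-1}(P(A))=V+J\qquad\text{and}\qquad\ker\varphi=J.
\]
\end{proposition}

\begin{proof}
Both inclusions $\supseteq$ are clear. Let $x\in T_{(n)}$ be such that $\varphi(x)$ is primitive. If $n\ge2$, then $D_n\varphi(x)=0$, so $x_n\in\ker\Gamma=(L)$ by Lemma \ref{lem:top}. By Lemma \ref{lem:lower}, $x$ is congruent modulo $J$ to an element of $T_{(n-1)}$, which has the same image under $\varphi$. By induction, $x\equiv k+v$ modulo $J$ for some $k\in K$ and $v\in V$. Here $k=\varepsilon\varphi(x)=0$, so $x\in V+J$. If moreover $\varphi(x)=0$, then $\varphi(v)=0$, whence $v=0$ and $x\in J$.
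\end{proof}

\begin{theorem}[{\cite[Theorem 6.5]{Ar}}]\label{teo:main}
Let $A$ be a primitively generated braided bialgebra, with infinitesimal braided Lie algebra $(P,c_P,b_P)$. Assume that $(P,c_P)\in\mathcal S$. Then $U(P,c_P,b_P)$ is a quotient braided bialgebra of $T(P,c_P)$, and $\varphi_A$ induces an isomorphism of braided bialgebras $U(P,c_P,b_P)\simeq A$.
\end{theorem}

\begin{proof}
The morphism $\varphi_A$ is surjective, is injective on $P$, and kills $z-b_P(z)$ for all $z\in E(P,c_P)$. Proposition \ref{pro:key}, with $L=E(P,c_P)$, gives $\ker\varphi_A=\ker\pi_U$. Both assertions follow.
\end{proof}

\begin{remark}
In \cite{Ar} the bialgebra $A$ is also assumed to be connected. The proof above does not use this condition, which is in any case known to be automatic (Proposition 5.8 of the journal version of \cite{Ar}).
\end{remark}

\section{Braided Lie algebras}\label{sec:Lie}

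In this section we start from a bracket instead of a bialgebra, and we apply the results of Section \ref{sec:main} to $\pi_U$. Fix a braided vector space $(V,c)$ and write $E=E(V,c)$. By Lemma \ref{lem:P}, applied to the graded braided bialgebra $T$, the braiding $c_T$ maps $E\otimes V$ into $V\otimes E$ and $V\otimes E$ into $E\otimes V$.

\begin{definition}[\cite{Ar}]
A \textbf{bracket} on $(V,c)$ is a linear map $b:E\to V$ such that
\begin{equation}\label{eq:bracket}
c(b\otimes V)=(V\otimes b)c_T\ \text{ on }E\otimes V,\qquad c(V\otimes b)=(b\otimes V)c_T\ \text{ on }V\otimes E.
\end{equation}
If in addition $i_U$ is injective, then $(V,c,b)$ is a \textbf{braided Lie algebra}.
\end{definition}

The triple of Definition \ref{def:inf} is a braided Lie algebra. Indeed, \eqref{eq:bracket} holds because $\varphi_A$ commutes with the braidings, and $i_U$ is injective because $\varphi_A$ factors through $\pi_U$.

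To speak of the primitive elements of $U(V,c,b)$ for an abstract bracket, we need a routine verification (cf. \cite[Theorem 3.9]{Ar}).

\begin{lemma}\label{lem:U}
If $b$ is a bracket, then $U=U(V,c,b)$ is a quotient braided bialgebra of $T$.
\end{lemma}

\begin{proof}
Put $F:=(\Id-b)[E]$ and $J:=(F)$. By \eqref{eq:bracket}, $c_T(F\otimes V)\subseteq V\otimes F$. By \eqref{eq:alg} we get first $c_T(F\otimes T)\subseteq T\otimes F$ and then $c_T(J\otimes T)\subseteq T\otimes J$. Symmetrically, $c_T(T\otimes J)\subseteq J\otimes T$. So $U$ is a quotient braided algebra of $T$, and $(\pi_U\otimes\pi_U)\Delta:T\to U\otimes_cU$ is an algebra map. This map and $\varepsilon$ both kill $F$, since $F\subseteq P(T)\cap\ker\pi_U$. Hence they factor through $U$. The axioms pass to $U$ as $\pi_U$ is surjective.
\end{proof}

\begin{noname}
The standard filtration of $U$ is given by $U'_n:=\pi_U(T_{(n)})$, with $U'_{-1}=0$. Put $\gr'(U):=\bigoplus_{n\geq0}U'_n/U'_{n-1}$ and $S(V,c):=T/(E)$. By Lemma \ref{lem:lower}, there is a well defined graded surjection
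\[
\theta:S(V,c)\to\gr'(U),\qquad x+(E)\mapsto\pi_U(x)+U'_{n-1}\qquad(x\in V^{\otimes n}).
\]
Since $V\cap(E)=0$, its component of degree one is a map $\theta_1:V\to U'_1/U'_0$. One says that $U$ is of \textbf{PBW type} if $\theta$ is bijective. The structure maps on both sides are induced by those of $T$, so $\theta$ is then an isomorphism of graded braided bialgebras.
\end{noname}

\begin{theorem}[{\cite[Theorem 6.3]{Ar}}]\label{teo:Lie}
For a bracket $b$ on $(V,c)\in\mathcal S$, with enveloping algebra $U$, these conditions are equivalent:
\begin{enumerate}
\item[(i)] $(V,c,b)$ is a braided Lie algebra;
\item[(ii)] $V\cap\ker\pi_U=0$;
\item[(iii)] $\theta_1$ is injective;
\item[(iv)] $U$ is of PBW type;
\item[(v)] $i_U$ maps $V$ isomorphically onto $P(U)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i) and (v)$\Rightarrow$(i) are immediate from the definitions.

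(i)$\Rightarrow$(v) Proposition \ref{pro:key}, with $L=E$ and $\varphi=\pi_U$, gives $P(U)=i_U(V)$.

(i)$\Rightarrow$(iv) In degree zero $\theta$ is injective because $\varepsilon\pi_U=\varepsilon$. Let $n\ge1$ and let $x\in V^{\otimes n}$ satisfy $\pi_U(x)\in U'_{n-1}$. Then $\pi_U(x-y)=0$ for some $y\in T_{(n-1)}$. Lemma \ref{lem:top}, applied to $x-y$, gives $x\in\ker\Gamma=(E)$. Thus $\theta$ is injective.
\end{proof}

\section{Strongness degree}

In this section we check that our hypothesis is the one under which Theorems 6.3 and 6.5 of \cite{Ar} are stated. By Lemma \ref{lem:U} with $b=0$, the algebra $S=S(V,c)$ is a graded braided bialgebra.

\begin{definition}[cf. \cite{Ar}]
A braided vector space $(V,c)$ has \textbf{strongness degree at most one}, written $\mathrm{sdeg}(V,c)\le1$, if $S$ has no nonzero homogeneous primitive element of degree at least two.
\end{definition}

\begin{proposition}\label{pro:sdeg}
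One has $\mathrm{sdeg}(V,c)\le1$ if and only if $(V,c)\in\mathcal S$.
\end{proposition}

\begin{proof}
The map $\Gamma$ induces a graded morphism $\gamma:S\to T^c$, which is injective in degrees $0$ and $1$. By definition, $(V,c)\in\mathcal S$ means that $\gamma$ is injective. If it is, then $P(T^c)=V$ gives $\mathrm{sdeg}(V,c)\le1$. If it is not, choose a nonzero homogeneous $s\in\ker\gamma$ of least degree $n\geq2$. Then $\gamma\otimes\gamma$ is injective on $\bigoplus_{0<i<n}S^i\otimes S^{n-i}$, which contains $\delta(s)$, and $(\gamma\otimes\gamma)\delta(s)=\delta\gamma(s)=0$. So $s$ is primitive, and $\mathrm{sdeg}(V,c)\le1$ fails.
\end{proof}

\section{Quadratic algebras}\label{sec:quadratic}

In this section we recover the application given in \cite[Theorem 9.5]{Ar}. The freedom to choose $L$ in Proposition \ref{pro:key} shows at the same time that the relations coming from degree two suffice (cf. \cite[Theorem 3.11]{ArSt}).

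\begin{noname}
A graded algebra $G$ is \textbf{quadratic} if the natural map $T(G^1)\to G$ is surjective and its kernel is generated in degree two. Let $A$ be a \textbf{connected} braided bialgebra, i.e. one with coradical $A_0=K1$. Its coradical filtration $(A_n)_{n\ge0}$ is exhaustive, and $A_{n-1}$ is the kernel of the map $A\to(A/A_0)^{\otimes n}$ induced by the iterated comultiplication \cite[Chapter IX]{Sw}. In other words, $A_{n-1}=\ker D_n$. Since $D_2=\delta$ on $\ker\varepsilon$, we have $A_1=K1\oplus P(A)$. We write $\gr(A)=\bigoplus_nA_n/A_{n-1}$, with the multiplication induced by that of $A$.
\end{noname}

\begin{theorem}
Let $A$ be a connected braided bialgebra, with infinitesimal braided Lie algebra $(P,c_P,b_P)$. If $\gr(A)$ is a quadratic algebra, then so is $\mathcal B(P,c_P)$, and as braided bialgebras
\[
A\simeq U(P,c_P,b_P)=\frac{T(P,c_P)}{\big((\Id-b_P)[E_2(P,c_P)]\big)}.
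\]
\end{theorem}

\begin{proof}
Identify $A_1/A_0$ with $P$. The natural map $\psi:T(P)\to\gr(A)$ sends $x\in P^{\otimes n}$ to $\varphi_A(x)+A_{n-1}$. As $A_{n-1}=\ker D_n$, Lemma \ref{lem:top} gives $\ker\psi=\ker\Gamma$. By hypothesis this ideal is generated in degree two, where $\Gamma=D_2=\delta$. Hence $\ker\Gamma=(E_2(P,c_P))$, so $\mathcal B(P,c_P)$ is quadratic and $(P,c_P)\in\mathcal S$.

Since $\psi$ is surjective, $A_n=\varphi_A(P^{\otimes n})+A_{n-1}$ for all $n$, so $A$ is primitively generated. The isomorphism now follows from Theorem \ref{teo:main}, and the equality from Proposition \ref{pro:key} with $L=E_2(P,c_P)$ and $\varphi=\varphi_A$.
\end{proof}

\end{document}
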